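\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short way through the Chaos Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris and Jurga estimated the expected number of steps which Barnsley's chaos game needs in order to pass within distance $\delta$ of every point of a self-similar set satisfying the open set condition. We give a short proof of their theorem which uses no Markov chain theory. The same proof removes a factor of $\log\log(1/\delta)$ from one of their upper bounds, and so determines the order of growth for every nondegenerate choice of probabilities.

\medskip\noindent
MSC2020 Primary: 28A80; Secondary: 60C05
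\end{abstract}

\maketitle

\section{Introduction}

Let $S_1,\ldots,S_N$, where $N\geq 2$, be \emph{similitudes} of $\R^d$, so that $S_i$ multiplies all distances by some ratio $r_i\in(0,1)$. Such a tuple is an example of an \emph{iterated function system} or \emph{IFS}. Its \emph{attractor} is the unique nonempty compact set $F$ with $F=\bigcup_i S_iF$, see \cite{Hu81}. Barnsley's \emph{Chaos Game} \cite{Ba88} draws the attractor as follows. Fix a probability vector $(p_1,\ldots,p_N)$ which is \emph{nondegenerate}, meaning that every entry is positive, and let $i_1,i_2,\ldots$ be independent random symbols with this distribution. From a starting point $x_0=v\in F$, plot the points $x_n:=S_{i_n}x_{n-1}$. With probability one they are dense in $F$.

The speed of this procedure was estimated by Morris and Jurga \cite{MJ21}, who encoded it as a finite Markov chain and applied Matthews' bounds on covering times \cite{Ma88}. B\'ar\'any, Jurga and Kolossv\'ary \cite{BJK23} later identified the exponent of growth for much more general systems, with less precise control of the lower-order factors. Jurga and Todd \cite{JT22,JT26} have studied the corresponding questions for interval maps. The purpose of this note is to prove the theorem of \cite{MJ21} directly, and in a sharp form.

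We first fix the quantity to be estimated. A set $X\subseteq F$ is \emph{$\delta$-dense} in $F$ if each point of $F$ is at distance at most $\delta$ from some point of $X$. The \emph{$\delta$-waiting time} is the random variable
\[W_{\delta,v}:=\inf\{n\geq 1\colon \{x_1,\ldots,x_n\}\text{ is $\delta$-dense in }F\}.\]
The IFS satisfies the \emph{open set condition} (OSC) if for some nonempty open set $U$ the images $S_1U,\ldots,S_NU$ are pairwise disjoint subsets of $U$. The \emph{similarity dimension} is the number $s$ for which $\sum_i r_i^s=1$.

\begin{thm}\label{main}
Let $(S_1,\ldots,S_N)$ be an IFS of similitudes which satisfies the OSC, and let $(p_1,\ldots,p_N)$ be a nondegenerate probability vector. Define
\[t:=\max_{1\leq i\leq N}\frac{\log p_i}{\log r_i},\]
let $J$ be the set of indices at which this maximum is attained, and put
\[h(\delta):=\begin{cases}\log\log(1/\delta)&\text{if }|J|=1,\\ \log(1/\delta)&\text{if }|J|\geq 2.\end{cases}\]
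Then there is a constant $C>0$ such that for all $v\in F$ and all $0<\delta<1$,
\begin{equation}\label{bounds}
C^{-1}\delta^{-t}\max\{1,h(\delta)\}\leq \E W_{\delta,v}\leq C\delta^{-t}\max\{1,h(\delta)\}.
\end{equation}
\end{thm}

The definition of $t$ says that
\begin{equation}\label{weights}
p_i\geq r_i^t\text{ for every }i,\quad\text{with equality exactly when }i\in J.
\end{equation}
Summing over $i$ shows that $t\geq s$, with equality if and only if $p_i=r_i^s$ for all $i$. These probabilities therefore give the order $\delta^{-s}\log(1/\delta)$, and any other choice gives a larger power of $1/\delta$.

Theorem \ref{main} contains \cite[Theorem 1.1]{MJ21}, which has the same lower bounds and the same upper bound for $|J|\geq 2$. For $|J|=1$ the upper bound there is $C\delta^{-t}(\log\log(1/\delta))^2$, and the true order is left as an open question. We have not found the answer elsewhere in the literature. The bounds in \cite{MJ21} are written for $\delta<r_{\min}:=\min_i r_i$ and without the maximum with $1$. In that range the maximum only affects the constant $C$, unless $|J|=1$ and $r_{\min}\geq 1/e$. In this last case either upper bound needs such a truncation, since $W_{\delta,v}\geq 1$ while $\log\log(1/\delta)$ vanishes at $\delta=1/e$.

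To see how the proof works, suppose that all the ratios $r_i$ are equal. We are then essentially waiting for every word of length $L$ to occur in the sequence $(i_n)$, where $L$ is of order $\log(1/\delta)$. (For equiprobable symbols very fine results on this problem are known, see M\'ori \cite{Mo90}.) The waiting time for a single word has an exponential tail, with rate comparable to the probability of the word. For the upper bound we add up these tails, keeping the rate of each word instead of passing to the worst one. For the lower bound we observe that stretches of the sequence which are $L$ steps apart are independent. It follows that collecting $M$ words of probability at most $q$ takes expected time at least $q^{-1}\log(M/2L)$, however the words overlap one another. It then suffices to exhibit about $L^2$ rare words when $|J|=1$, and exponentially many when $|J|\geq 2$.

Several ingredients come from earlier work. The geometric reduction is a variant of \cite[Proposition 2.2]{MJ21}. The bound on the mean waiting time for one word, and the idea of sorting words by their number of symbols outside $J$, are also found in \cite{MJ21}. We obtain the former from the classical overlap argument of Solov'ev \cite{So66} and Guibas and Odlyzko \cite{GO81}. Summing exponential tails is a standard approach to covering problems, used for example in \cite{JT26}, and our lower bound is modelled on the harmonic sum in the coupon collector's problem. Apart from elementary facts about attractors, the only result which we use without proof is a theorem of Schief, stated below, which \cite{MJ21} uses for the same purpose.

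In \S\ref{sec:words} we reduce the theorem to a problem about words, and in \S\ref{sec:bounds} we solve that problem. The note ends with two questions.

\section{A reduction to words}\label{sec:words}

From now on the IFS and the probability vector are fixed. We write $A\lesssim B$, or $B\gtrsim A$, if $A$ is at most $B$ times a constant depending only on these data, and $A\approx B$ if $A\lesssim B\lesssim A$.

For a word $w=w_1\cdots w_m$ over $\{1,\ldots,N\}$ let $S_w:=S_{w_1}\circ\cdots\circ S_{w_m}$, $r_w:=r_{w_1}\cdots r_{w_m}$ and $p_w:=p_{w_1}\cdots p_{w_m}$. We say that $w$ \emph{appears at time $n$} if $n\geq m$ and
\[w=i_ni_{n-1}\cdots i_{n-m+1}.\]
For $n\geq m$ this event has probability $p_w$, and it implies that $x_n=S_wx_{n-m}\in S_wF$. Let $\tau_w$ be the first time at which $w$ appears.

For $0<\rho<1$ let $P_\rho$ be the set of words $w$ such that $r_w\leq\rho$ but no shorter prefix of $w$ has this property. Every infinite sequence of symbols has exactly one prefix in $P_\rho$, and hence $F=\bigcup_{w\in P_\rho}S_wF$. Let $\ell$ and $L$ be the least and the greatest length of a word in $P_\rho$. At any given time at most one word of $P_\rho$ appears, and at any time $n\geq L$ exactly one does. It is immediate from the definition that
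\begin{equation}\label{sizes}
r_{\min}\rho<r_w\leq\rho\quad\text{for }w\in P_\rho,\qquad\text{and}\qquad \ell\approx L\approx\log(1/\rho)\quad\text{for }\rho\leq\tfrac12.
\end{equation}

The following proposition contains all of the geometry that we need.

\begin{prop}\label{reduction}
There are constants $\Delta\geq 1$ and $\kappa>0$, depending only on the IFS, such that for every $v\in F$, every $0<\rho<1$ and every sequence $(i_n)$:
\begin{enumerate}[(i)]
\item $W_{\Delta\rho,v}\leq\max_{w\in P_\rho}\tau_w$;
\item at most $L$ of the words $w\in P_\rho$ satisfy $\tau_w>W_{\kappa\rho,v}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Delta:=1+\operatorname{diam}F$. The sets $S_wF$ with $w\in P_\rho$ cover $F$ and have diameter at most $\Delta\rho$, and $x_{\tau_w}\in S_wF$ whenever $\tau_w$ is finite. This proves (i).

For (ii) we use Schief's theorem \cite{Sc94}: \emph{if an IFS of similitudes of $\R^d$ satisfies the OSC, then the open set $U$ can be chosen so that $U\cap F\neq\emptyset$.} Choose such a $U$, take a closed ball of radius $\epsilon>0$ in $U$ with centre $z\in F$, and put $\kappa:=\epsilon r_{\min}$. Each $S_i$ maps $\overline{U}$ into itself, so $F\subseteq\overline{U}$. If $u,w\in P_\rho$ are distinct then neither is a prefix of the other, so the open sets $S_uU$ and $S_wU$ are disjoint. Since $S_uF\subseteq\overline{S_uU}$, we also have
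\begin{equation}\label{disjoint}
S_uF\cap S_wU=\emptyset.
\end{equation}

We may assume that $W:=W_{\kappa\rho,v}$ is finite. For each $w\in P_\rho$, the set $S_wU$ contains the closed ball of radius $\kappa\rho\leq\epsilon r_w$ about the point $S_wz\in F$. It therefore contains $x_{n(w)}$ for some $1\leq n(w)\leq W$. The times $n(w)$ are distinct because the sets $S_wU$ are disjoint, so $n(w)\geq L$ for all but at most $L$ words $w$. If $n(w)\geq L$, then some $u\in P_\rho$ appears at time $n(w)$, and $x_{n(w)}\in S_uF\cap S_wU$. By \eqref{disjoint} we must have $u=w$, and so $\tau_w\leq W$.
\end{proof}

\section{Bounds on the waiting time}\label{sec:bounds}

It is enough to prove \eqref{bounds} for $\delta\leq\delta_0$, where $\delta_0>0$ is a small constant independent of $v$. Indeed, for $\delta_0\leq\delta<1$ we then have $1\leq\E W_{\delta,v}\leq\E W_{\delta_0,v}\lesssim 1$, while $\delta^{-t}\max\{1,h(\delta)\}\approx 1$.

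\subsection{Proof of the upper bound}

We start with a single word. Let $p:=\max_ip_i<1$ and $c:=(1-p)/e$.

\begin{lma}\label{tail}
For every nonempty word $w$ and every real $x\geq 0$,
\[\P(\tau_w>x)\leq e^{1-cp_wx}.\]
\end{lma}

\begin{proof}
Let $m$ be the length of $w$. Given $n\geq 0$, consider the event that $\tau_w>n$ and $w$ appears at time $n+m$. By independence it has probability $p_w\P(\tau_w>n)$. When it occurs, we have $\tau_w=n+m-j$ for some $0\leq j<m$, and the $j$ symbols drawn after that time take prescribed values. Hence
\[p_w\P(\tau_w>n)\leq\sum_{j=0}^{m-1}p^j\,\P(\tau_w=n+m-j).\]
Summing over $n\geq 0$ gives $p_w\E\tau_w\leq 1/(1-p)$.

Put $\beta:=1/(cp_w)$. Markov's inequality gives $\P(\tau_w>\lfloor\beta\rfloor)=\P(\tau_w>\beta)\leq 1/e$. Now cut the sequence $(i_n)$ into consecutive blocks of length $\lfloor\beta\rfloor$. If $\tau_w>x$ then $w$ does not appear within any of the first $\lfloor x/\beta\rfloor$ blocks. These are independent, so $\P(\tau_w>x)\leq e^{-\lfloor x/\beta\rfloor}\leq e^{1-x/\beta}$.
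\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{bounds}]
Put $\rho:=\delta/\Delta$ and $T:=\max_{w\in P_\rho}\tau_w$. Let $k(w)$ be the number of symbols of $w$, counted with repetition, which lie outside $J$. By \eqref{weights} we can choose $\eta\in(0,1]$ such that $p_i\geq(1+\eta)r_i^t$ for every $i\notin J$. For $w\in P_\rho$ it follows from \eqref{sizes} that
\[p_w\geq(1+\eta)^{k(w)}r_w^t\geq\eta\,(1+k(w))\,r_{\min}^t\rho^t.\]
Let $K:=(c\eta r_{\min}^t)^{-1}$. For every $y\geq\log L$, Lemma \ref{tail} and the union bound give
\[\P(T>K\rho^{-t}y)\leq\sum_{w\in P_\rho}e^{1-y-yk(w)}\leq e^{1-y}\sum_{w\in P_\rho}L^{-k(w)}.\]
Extending the last sum to all words of length at most $L$, we find that
\[\sum_{w\in P_\rho}L^{-k(w)}\leq\sum_{m=1}^L\Bigl(|J|+\frac{N}{L}\Bigr)^m\leq L|J|^Le^N.\]
Thus $\P(T>K\rho^{-t}y)\leq e^{y_0-y}$ for all $y\geq y_0:=\log L+L\log|J|+N+1$. Integrating over $y$ and applying Proposition \ref{reduction}(i), we obtain
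\[\E W_{\delta,v}\leq\E T\leq K\rho^{-t}\bigl(\log L+L\log|J|+N+2\bigr).\]
The term $L\log|J|$ vanishes when $|J|=1$. Since $L\approx\log(1/\delta)$, in both cases the right-hand side is $\lesssim\delta^{-t}h(\delta)$ for small $\delta$.
\end{proof}

\subsection{Proof of the lower bound}

A coupon collector who is missing $j$ coupons, each of probability at most $q$, waits on average at least $1/(jq)$ steps for a new one. The next lemma adapts this argument to words by looking $L$ steps ahead.

\begin{lma}\label{collect}
Let $0<\rho<1$, and let $Q\subseteq P_\rho$ consist of $M\geq 2L$ words, each satisfying $p_w\leq q$. Then for every $v\in F$,
\[\E W_{\kappa\rho,v}\geq\frac1q\log\frac{M}{2L}.\]
\end{lma}

\begin{proof}
For $n\geq 0$ let $R_n:=\{w\in Q\colon\tau_w>n\}$ be the set of words still missing at time $n$. Let $A_n$ be the event that some word of $R_n$ appears at time $n+L$. We will estimate in two ways the random variable
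\[Z:=\sum_{n\geq 0\,\colon\,|R_n|>L}\frac{\mathbf{1}_{A_n}}{|R_n|}.\]

The set $R_n$ is determined by $i_1,\ldots,i_n$. Whether a given word of $Q$ appears at time $n+L$ is determined by $i_{n+1},\ldots,i_{n+L}$. Hence $\P(A_n\mid i_1,\ldots,i_n)\leq q|R_n|$. By Proposition \ref{reduction}(ii), $|R_n|>L$ implies $W_{\kappa\rho,v}>n$, and so
\[\E Z\leq q\sum_{n\geq 0}\P(|R_n|>L)\leq q\,\E W_{\kappa\rho,v}.\]

On the other hand, the times $\tau_w$ with $w\in Q$ are almost surely finite by Lemma \ref{tail}. They are distinct, so we may list them as $n_1<\cdots<n_M$. Given $L\leq k\leq M-L$, put $n:=n_k-L$, which is non-negative since $n_k\geq k$. The word which first appears at time $n_k$ belongs to $R_n$, so $A_n$ occurs. Moreover $R_n$ consists of the $M-k$ words with $\tau_w>n_k$, together with at least one and at most $L$ words with $n<\tau_w\leq n_k$. Thus $L<|R_n|\leq M-k+L$. Different values of $k$ give different values of $n$, so almost surely
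\[Z\geq\sum_{k=L}^{M-L}\frac{1}{M-k+L}=\sum_{j=2L}^M\frac1j\geq\log\frac{M}{2L}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{bounds}]
Let $\delta$ be small and put $\rho:=\delta/\kappa$. Choose distinct symbols $a$ and $b$ with $a\in J$, and with $b\in J$ as well if $|J|\geq 2$. If $|J|\geq 2$, let $G$ be the set of all words of length $\ell$ over $\{a,b\}$. If $|J|=1$, let $G$ be the set of such words which contain $b$ exactly twice.

For each $u\in G$ take the prefix of the infinite sequence $uaaa\cdots$ which lies in $P_\rho$, and let $Q$ be the set of these prefixes. The prefix has length at least $\ell$ and therefore begins with $u$, so $M:=|Q|=|G|$. Each $w\in Q$ has at most two symbols outside $J$, and any such symbol is $b$. By \eqref{weights} and \eqref{sizes},
\[p_w\leq(p_br_b^{-t})^2r_w^t\leq(p_br_b^{-t})^2\rho^t=:q,\]
and $q\approx\delta^t$. Finally, $M=2^\ell$ if $|J|\geq 2$ and $M=\binom{\ell}{2}$ if $|J|=1$. Since $\ell\approx L\approx\log(1/\delta)$, in both cases we have $M\geq 2L$ and $\log(M/2L)\gtrsim h(\delta)$ for small $\delta$. Lemma \ref{collect} now gives $\E W_{\delta,v}\gtrsim\delta^{-t}h(\delta)$, which completes the proof of Theorem \ref{main}.
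\end{proof}

\section{Questions for further research}

Theorem \ref{main} leaves the multiplicative constant undetermined. One may ask for which systems the ratio $\E W_{\delta,v}/(\delta^{-t}h(\delta))$ converges as $\delta\to 0$, and how the answer depends on the arithmetic of the numbers $\log r_i$. A second question concerns the Gibbs measures studied in \cite{BJK23,JT26}, for which the exponent of growth is known. Our proof uses independence only in Lemma \ref{tail} and in the conditional probability bound of Lemma \ref{collect}. It would be interesting to know whether similar estimates, combined with a count of the cylinders of nearly minimal measure, give the exact order of growth in that setting too.

\begin{thebibliography}{99}

\bibitem{BJK23}
B.~B\'ar\'any, N.~Jurga and I.~Kolossv\'ary, On the convergence rate of the chaos game, \emph{Int. Math. Res. Not. IMRN} (2023), no.~5, 4456--4500.

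\bibitem{Ba88}
M.~F. Barnsley, \emph{Fractals Everywhere}, Academic Press, Boston, 1988.

\bibitem{GO81}
L.~J. Guibas and A.~M. Odlyzko, String overlaps, pattern matching, and nontransitive games, \emph{J. Combin. Theory Ser. A} \textbf{30} (1981), 183--208.

\bibitem{Hu81}
J.~E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} \textbf{30} (1981), 713--747.

\bibitem{JT22}
N.~Jurga and M.~Todd, Cover times in dynamical systems, arXiv:2204.05008.

\bibitem{JT26}
N.~Jurga and M.~Todd, Dynamical blanket times, arXiv:2606.18926.

\bibitem{Ma88}
P.~Matthews, Covering problems for Markov chains, \emph{Ann. Probab.} \textbf{16} (1988), 1215--1228.

\bibitem{Mo90}
T.~F. M\'ori, More on the waiting time till each of some given patterns occurs as a run, \emph{Canad. J. Math.} \textbf{42} (1990), 915--932.

\bibitem{MJ21}
I.~D. Morris and N.~Jurga, How long is the Chaos Game?, \emph{Bull. Lond. Math. Soc.} \textbf{53} (2021), 1749--1765. Statements are quoted from arXiv:2007.11517.

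\bibitem{Sc94}
A.~Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 111--115.

\bibitem{So66}
A.~D. Solov'ev, A combinatorial identity and its application to the problem concerning the first occurrence of a rare event, \emph{Theory Probab. Appl.} \textbf{11} (1966), 276--282.

\end{thebibliography}

\end{document}
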